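\documentclass[12pt,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\m}{m}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
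\numberwithin{equation}{section}

\title{Optimal error estimates for elastic heterogeneous plates\\ on Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article establishes optimal error estimates for the homogenization of a clamped, linearly elastic plate of thickness $\eps$ and in-plane period $\delta$. The dimension and the ratio $\eps/\delta$ are arbitrary, the elasticity tensor is bounded and measurable with no material symmetry, the mid-surface is a Lipschitz domain, and the loads are square integrable. No regularity is assumed on the correctors or on the homogenized solution. We first show that the error of the two-scale expansion is $O(\sqrt{\eps+\delta})$ in the energy norm. We next show that the error on the displacement, and the energy error away from the lateral boundary, are $O(\eps+\delta)$, without logarithmic loss. An example shows that the two global rates are attained. As a special case, we obtain the $O(\delta)$ rate in $L^2$ for the classical Dirichlet problem of periodic elasticity in a Lipschitz domain.
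\end{abstract}

\section{Introduction}

We are interested in the linear elasticity problem
\begin{equation}\label{eq:intro}
-\dv\left[A\left(\frac{x'}{\delta},\frac{x_d}{\eps}\right)e(\widetilde u)\right]=\widetilde f\quad\text{in }\omega\times\left(-\frac\eps2,\frac\eps2\right),
\end{equation}
where $\omega\subset\R^{d-1}$ is bounded and $A$ is periodic in its first $d-1$ variables. The displacement is prescribed on the lateral boundary, and tractions are prescribed on the two faces. When $\eps$ and $\delta$ are small, the rescaled solution is close to a Kirchhoff--Love displacement, which solves a constant coefficient system coupling stretching and bending~\cite{Cai}. Our purpose is to quantify this approximation and that given by the associated two-scale expansion.

\medskip

The starting point is the article of Ehrlacher, Leb\'ee, Legoll and Lesage~\cite{ELLL}. For $\delta=\eps$, their Theorems~3.12 and~3.21 bound the energy error by $C\sqrt\eps$. They require that $d=2$, that the material is symmetric with respect to its mid-plane, that the correctors are Lipschitz, and that the homogenized strains belong to $W^{2,\infty}$. The condition $d=2$ comes from a lemma on oscillating divergence-free stresses, whose validity in higher dimension is left open there.

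Error bounds for three-dimensional plates are available when the data and the limit solution are sufficiently regular, and the exponent $1/2$ is classical in that context. We refer to~\cite{Des,DG} for homogeneous plates, to~\cite{MN} for anisotropic laminates, and to~\cite{ANC,Pan} for periodic and locally periodic plates. For bounded measurable coefficients and $L^2$ loads, Cherednichenko and Vel\v{c}i\'c~\cite{CV} have obtained sharp operator-norm estimates for an \emph{infinite} plate whose thickness is comparable to the period. They mention bounded plates and the other scaling regimes as further problems.

More is known on domains that are not thin. For periodic elasticity in a Lipschitz domain, Shen~\cite{Shen} has proved the $O(\sqrt\delta)$ rate in $H^1$. The $O(\delta)$ rate in $L^2$ is known in smooth domains~\cite{Sus,SZ}, and in Lipschitz domains when the homogenized solution is assumed to belong to $H^2$~\cite{KLS,Shen}. Without this assumption, which fails in general at re-entrant corners, the best bound we are aware of for elliptic systems is the bound $O(\delta|\ln\delta|^{1/2+})$ of Kenig, Lin and Shen~\cite{KLS}. The optimal rate in Lipschitz domains is listed as an open problem in~\cite[Section~3]{Zhu}.

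\medskip

Our main result, Theorem~\ref{th:main}, removes the four restrictions of~\cite{ELLL} listed above. It holds on any Lipschitz domain and is uniform with respect to $\eps/\delta$. Besides the rate $\sqrt{\eps+\delta}$ in energy, it gives the rate $\eps+\delta$ for the displacement and for the interior energy error. For the Dirichlet problem of elasticity with $H^2$ boundary data, it also removes the logarithm in the non-thin case (Corollary~\ref{cor:bulk}).

The energy estimate rests on two local arguments. The first one bounds the work of an oscillating self-equilibrated stress, and answers the question of~\cite{ELLL} in every dimension (Lemma~\ref{lem:Z}). The second one builds an admissible test function for the limit problem out of any clamped displacement (Lemma~\ref{lem:Pi}), so that stretching and bending are handled together. For the estimate of order $\eps+\delta$, we isolate by duality the single term that could produce a logarithm. We then show that it is a singular integral on $\partial\omega$ with an odd kernel, which is bounded by the theorem of Coifman, McIntosh and Meyer~\cite{CMM}.

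Several tools are borrowed. Smoothing of the two-scale expansion and the duality argument come from~\cite{Gri,ZP,Sus,SZ}, and our kernel satisfies the conditions of Strang and Fix~\cite{SF}. Lemma~\ref{lem:reg} uses the translation method of Savar\'e~\cite{Sav}. Appendix~\ref{app:bloch} is an expansion at small quasimomentum in the spirit of~\cite{BS,CV}. Appendix~\ref{app:bil} adapts to a system of mixed order the use of vertical primitives, Rellich identities and boundary G\aa rding inequalities due to Pipher and Verchota~\cite{PV}.

\medskip

The plan is the following. Section~\ref{sec:pb} defines the problem and states the results, and Section~\ref{sec:prel} gathers preliminary estimates. The energy estimate is proved in Section~\ref{sec:energy}, the estimates of order $\eps+\delta$ in Section~\ref{sec:first}, and the lower bounds in Section~\ref{sec:opt}. Two technical results used in Section~\ref{sec:first} are proved in the appendices.

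\section{The plate problem and the main results}\label{sec:pb}

Let $d\ge2$, $n=d-1$, and let $\omega\subset\R^n$ be a bounded Lipschitz domain. We set
$$
I=\left(-\tfrac12,\tfrac12\right),\qquad Q=I^n,\qquad \Y=Q\times I,\qquad \Omega=\omega\times I,\qquad \Omega_\infty=\R^n\times I.
$$
We write $x=(x',x_d)$ and $v=(v',v_d)$, and denote by $\m(v)$ the mean of $v$ over $x_d\in I$. Greek indices run from $1$ to $n$, repeated indices are summed, and $a\odot b=(a\otimes b+b\otimes a)/2$. Vectors of $\R^n$ and $n\times n$ matrices are completed by zeros when needed. ``Periodic'' means $\Z^n$-periodic in the in-plane variables, and $b_s(x)=b(x'/s,x_d)$ for a periodic $b$.

\subsection{Definition of the plate problem}

Let $A$ be a measurable periodic field on $\Omega_\infty$, whose values are self-adjoint maps of the space $\R^{d\times d}_s$ of symmetric matrices, with
$$
c_-|\xi|^2\le A(y)\xi:\xi\le c_+|\xi|^2,\qquad 0<c_-\le c_+.
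$$
Unless otherwise stated, the positive constants $C$ and $c$ depend only on $d$, $c_\pm$ and $\omega$.

We use the standard rescaling of~\eqref{eq:intro}, as in~\cite{ELLL}. Let $e(v)$ be the symmetric gradient, and let
$$
e^\eps_{\alpha\beta}(v)=e_{\alpha\beta}(v),\qquad e^\eps_{\alpha d}(v)=\eps^{-1}e_{\alpha d}(v),\qquad e^\eps_{dd}(v)=\eps^{-2}e_{dd}(v).
$$
Let $V$ be the space of $v\in H^1(\Omega)^d$ vanishing on $\partial\omega\times I$. Its elements are extended by zero to $\Omega_\infty$. On $H^1(\Omega)^d$ we use the norms
$$
\|v\|_{H^1_\eps}=\|v\|_{L^2(\Omega)}+\|e^\eps(v)\|_{L^2(\Omega)},\qquad
\|v\|_X^2=\|v\|^2_{L^2(\Omega)}+\|\partial_dv\|^2_{L^2(\Omega)}+\|\nabla'v_d\|^2_{L^2(\Omega)}.
$$
For $\eps\le1$, Korn's inequalities give $\|v\|_{H^1(\Omega)}\le C\|v\|_{H^1_\eps}$, and $\|v\|_{H^1_\eps}\le C\|e^\eps(v)\|_{L^2(\Omega)}$ if $v\in V$. The norm $X$ controls $v'$ in $L^2(\Omega)$ and $v_d$ in $H^1(\Omega)$.

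The load is a linear form $F$ on $H^1(\Omega)^d$ which is continuous for the norm $X$, and we denote its norm by $\|F\|_*$. The main example is
\begin{equation}\label{eq:load}
F(v)=\int_\Omega f\cdot v+\sum_\pm\int_\omega h_\pm\cdot v\left(\cdot,\pm\tfrac12\right),\qquad f\in L^2(\Omega)^d,\quad h_\pm\in L^2(\omega)^d.
\end{equation}

Set $\cH^k=(H^k)^n\times H^{k+1}$, on $\omega$ or on $\R^n$, and $\cH_0=H^1_0(\omega)^n\times H^2_0(\omega)$. Elements of $\cH_0$ are extended by zero. Let $\Sp=\R_s^{n\times n}\times\R_s^{n\times n}$. For $U\in\cH^1$ and $p=(p',p'')\in\Sp$, we define
$$
\KL U=(U'-x_d\nabla U_d,\,U_d),\qquad \cP U=(e(U'),\nabla^2U_d),\qquad Jp=p'-x_d\,p''.
$$
Then $e^\eps(\KL U)=J\cP U$. Given $G\in\cH^1(\omega)$, let $g=\KL G$. The plate problem is to find $u^\eps\in V$ (which also depends on $\delta$) such that
\begin{equation}\label{eq:pb}
\forall v\in V,\quad a(u^\eps+g,v)=F(v),\qquad\text{where}\quad a(u,v)=\int_\Omega A_\delta\,e^\eps(u):e^\eps(v).
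\end{equation}

\subsection{Homogenized problem and two-scale expansion}

Let $t=\eps/\delta$. For $p\in\Sp$, the corrector $\chi_p$ is the periodic $H^1_{\rm loc}$ field of zero mean on $\Y$ such that
\begin{equation}\label{eq:cell}
\Sigma_p=A\big(Jp+e^t(\chi_p)\big)\quad\text{satisfies}\quad\int_\Y\Sigma_p:e^t(\psi)=0\quad\text{for all periodic }\psi\in H^1_{\rm loc}.
\end{equation}
The homogenized tensor is the symmetric map defined by $K^\star p\cdot q=\int_\Y\Sigma_p:Jq$. The in-plane entries of $e^t(\chi_p)$ have zero mean over $Q$ for a.e.\ $y_d$. Hence $\frac{c_-}{12}|p|^2\le K^\star p\cdot p\le c_+|p|^2$ for every $t$. The homogenized solution is $u^\star=\KL U^\star$, where $U^\star\in\cH_0$ solves
\begin{equation}\label{eq:hom}
\forall\Psi\in\cH_0,\qquad\int_\omega K^\star\cP(U^\star+G)\cdot\cP\Psi=F(\KL\Psi).
\end{equation}
For $t=1$, this is the limit problem of~\cite{Cai}. We fix an orthonormal basis $(p_k)$ of $\Sp$, write $\chi_k=\chi_{p_k}$ and $\Sigma_k=\Sigma_{p_k}$, and set
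$$
E=E_k\,p_k=1_\omega\,\cP(U^\star+G)\in L^2(\R^n;\Sp).
$$

The two-scale expansion involves three operations. The first one is the dilation
$$
D_s\psi(x)=\big(s\,\psi'(x'/s,x_d),\ s^2\,\psi_d(x'/s,x_d)\big),\qquad e^{st}(D_s\psi)(x)=e^t(\psi)(x'/s,x_d).
$$
The second one is a modified product of a function $\varphi(x')$ and a displacement $v$:
$$
\varphi\diamond v=\varphi\,v-x_d\,\m(v_d)\,\nabla'\varphi.
$$
Its last term prevents a large shear strain when $\eps\ll\delta$. The third one is the convolution $S_s$ on $\R^n$ with $s^{-n}\rho(\cdot/s)$. Here $\rho=\rho_0*1_Q*1_Q$, and $\rho_0\in C_c^\infty(Q)$ is even and nonnegative with integral one. The kernel $\rho$ is supported in $3Q$, and $\widehat\rho$ vanishes to second order on $2\pi\Z^n\setminus\{0\}$. By the Poisson formula,
\begin{equation}\label{eq:SF}
\sum_{j\in\Z^n}\rho(y+j)=1,\qquad\sum_{j\in\Z^n}(y+j)\,\rho(y+j)=0.
\end{equation}
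Let $\ell=\delta\lceil\eps/\delta\rceil$, so that $\max(\eps,\delta)\le\ell\le\eps+\delta$. We always assume $\ell\le1$, and define
\begin{equation}\label{eq:exp}
u^{\eps,1}=u^\star+\cK E,\qquad\text{where}\quad\cK\phi=(S_\ell\phi_k)\diamond D_\delta\chi_k.
\end{equation}
Some smoothing is needed here, since $\nabla\chi_k$ and $E$ are a priori only square integrable.

\subsection{Main results}

\begin{theorem}\label{th:main}
Let $G\in\cH^2(\omega)$ and $\cN=\|F\|_*+\|G\|_{\cH^2(\omega)}$. For all $\eps,\delta>0$ such that $\ell\le1$,
\begin{align}
\|u^\eps-u^{\eps,1}\|_{H^1_\eps}&\le C\sqrt{\eps+\delta}\ \cN,\label{eq:main1}\\
\|u^\eps-u^\star\|_X&\le C\,(\eps+\delta)\,\cN.\label{eq:main2}
\end{align}
Moreover, for any open set $\omega_1\Subset\omega$, there is $C_1$ depending only on $d$, $c_\pm$, $\omega$ and $\omega_1$ such that
\begin{equation}\label{eq:main3}
\|e^\eps(u^\eps-u^{\eps,1})\|_{L^2(\omega_1\times I)}\le C_1\,(\eps+\delta)\,\cN.
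\end{equation}
\end{theorem}

The two global rates cannot be improved.

\begin{proposition}\label{prop:opt}
Let $d\ge2$ and $\omega=(0,1)^n$. There exist smooth $A$ and $G$ such that, for $F=0$ and all sufficiently small $\eps$ and $\delta$, we have $\|u^\eps-u^\star\|_X\ge c\,(\eps+\delta)$. If $d\ge3$ or $\delta\le\eps$, we also have $\|u^\eps-u^{\eps,1}\|_{H^1_\eps}\ge c\sqrt{\eps+\delta}$.
\end{proposition}

When the homogenized strain is Lipschitz, the smoothing and the modified product can be dropped. This gives the estimate for the very expansion considered in~\cite{ELLL}.

\begin{corollary}\label{cor:cl}
Let $\delta=\eps$, $G\in\cH^1(\omega)$, and let $F$ be given by~\eqref{eq:load}. Assume that $E\in W^{1,\infty}(\omega)$, and set $u^{\eps,1}_{\rm cl}=u^\star+E_k\,D_\eps\chi_k$. Then
\begin{multline*}
\|u^\eps-u^{\eps,1}_{\rm cl}\|_{H^1_\eps}\le C\Big(\sqrt\eps\,\|E\|_{L^\infty(\omega)}+\eps\,\|\nabla E\|_{L^\infty(\omega)}\\
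+\eps\,\big(\|f'\|_{L^2}+\|h'_\pm\|_{L^2}\big)+\eps^2\big(\|f_d\|_{L^2}+\|(h_\pm)_d\|_{L^2}\big)\Big).
\end{multline*}
\end{corollary}

\begin{remark}
The dependence on the size of $\omega$, which is tracked in~\cite{ELLL}, follows by applying $D_H$. If $\omega=H\omega_0$ and $\eps\le H$, the above bound holds for $\|e^\eps(u^\eps-u^{\eps,1}_{\rm cl})\|_{L^2(\Omega)}$ with the constant of $\omega_0$, once its first two terms are multiplied by $H^{(d-2)/2}$ and $H^{(d-1)/2}$ respectively.
\end{remark}

Theorem~\ref{th:main} also contains a result on domains that are not thin.

\begin{corollary}\label{cor:bulk}
Let $\mathbb A$ be a measurable periodic elasticity tensor on $\R^n$ with bounds $c_\pm$, and let $f\in L^2(\omega)^n$ and $G'\in H^2(\omega)^n$. Let $u_\delta\in G'+H^1_0(\omega)^n$ solve $-\dv[\mathbb A(\cdot/\delta)e(u_\delta)]=f$ in $\omega$, and let $u_0$ solve the homogenized problem. Then, for $0<\delta\le1$,
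$$
\|u_\delta-u_0\|_{L^2(\omega)}\le C\,\delta\,\big(\|f\|_{L^2(\omega)}+\|G'\|_{H^2(\omega)}\big).
$$
\end{corollary}

\begin{proof}
Let $A$ act as $\mathbb A(y')$ on the in-plane block of a matrix, and as $c_-$ times the identity on the other entries. Take $\eps=\delta$, $F(v)=\int_\Omega f\cdot v'$ and $G=(G',0)$. Then $u^\eps+g=(u_\delta,0)$ and $u^\star+g=(u_0,0)$, and~\eqref{eq:main2} applies.
\end{proof}

\section{Preliminary ingredients}\label{sec:prel}

\subsection{Reduction to the case $\eps\le\delta$ and elementary estimates}

Let $j=\lceil\eps/\delta\rceil$. The tensor $A(jy',y_d)$ is periodic with the same bounds as $A$, and using it with the period $\ell=j\delta$ leaves~\eqref{eq:pb} unchanged. By uniqueness, its correctors for the ratio $\eps/\ell$ are $D_{1/j}\chi_p$. Hence $K^\star$, $u^\star$ and $u^{\eps,1}$ are unchanged as well. \emph{Except in Section~\ref{sec:opt}, we therefore assume that $\eps\le\delta=\ell\le1$}, and we write $S=S_\delta$. Since $t\le1$, we have $|e(\psi)|\le|e^t(\psi)|$, and the periodic Korn inequality yields
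\begin{equation}\label{eq:chi}
\|\chi_k\|_{H^1(\Y)}+\|e^t(\chi_k)\|_{L^2(\Y)}\le C.
\end{equation}

We measure the regularity of $\phi\in L^2(\R^n)$ at the scale $s$ by
$$
\mu_s(\phi)=\inf\big\{\|\phi^0\|_{L^2}+s\,\|\nabla\phi^1\|_{L^2}\ :\ \phi=\phi^0+\phi^1,\ \phi^1\in H^1(\R^n)\big\}.
$$
Testing with $\phi^1=S_s\phi$ for the second inequality, we have
\begin{equation}\label{eq:mu}
c\,\|\phi-S_s\phi\|_{L^2}\le\mu_s(\phi)\le C\sup_{h\in3sQ}\|\phi(\cdot+h)-\phi\|_{L^2}.
\end{equation}
For $j\le2$, we have $|\delta^j\nabla^jS\phi(x')|^2\le C\delta^{-n}\int_{x'+3\delta Q}|\phi|^2$. For any periodic $b$ and any measurable $\cO\subset\R^n$, Fubini's theorem then gives
\begin{equation}\label{eq:S1}
\|b_\delta\,\delta^j\nabla^jS\phi\|_{L^2(\cO\times I)}\le C\,\|b\|_{L^2(\Y)}\|\phi\|_{L^2(\cO+3\delta Q)}.
\end{equation}
Applying this to $\phi^0$ and to $\nabla\phi^1$, we obtain
\begin{equation}\label{eq:S2}
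\|b_\delta\,\delta^j\nabla^jS\phi\|_{L^2(\Omega_\infty)}\le C\,\|b\|_{L^2(\Y)}\,\mu_\delta(\phi),\qquad j=1,2.
\end{equation}

Let $\Gamma_s$ be the set of points of $\R^n$ whose distance to $\partial\omega$ in the maximum norm is at most $s$. For $s\le10$, we have
\begin{equation}\label{eq:layer}
\|\phi\|_{L^2(\Gamma_s)}\le C\sqrt s\,\|\phi\|_{H^1(\R^n)},\qquad\text{and}\qquad\|\phi\|_{L^2(\Gamma_s)}\le C\mu_s(\phi)\ \text{ if $\phi=0$ outside $\omega$}.
\end{equation}
The first bound is the trace inequality on translates of the boundary. For the second one, cover $\Gamma_s$ with bounded overlap by cubes of side $4s$ centered on $\partial\omega$. Each of them contains a ball of radius $cs$ outside $\omega$. On this ball $\phi^1=-\phi^0$, and it suffices to apply the Poincar\'e inequality to $\phi^1$ on the cube.

A direct computation gives the product rule
\begin{equation}\label{eq:prod}
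\begin{gathered}
e^\eps(\varphi\diamond v)=\varphi\,e^\eps(v)+R^\eps_\alpha(\partial_\alpha\varphi,v),\\
R^\eps_\alpha(\theta,v)=e_\alpha\odot\Big[\theta\,v'+\eps^{-1}\theta\,\big(v_d-\m(v_d)\big)\,e_d-x_d\,\nabla'\big(\theta\m(v_d)\big)\Big].
\end{gathered}
\end{equation}
The factor $\eps^{-1}$ is harmless because, for a.e.\ $x'$,
\begin{equation}\label{eq:vd}
\|v_d-\m(v_d)\|_{L^2(I)}\le\eps^2\,\|e^\eps_{dd}(v)\|_{L^2(I)}.
\end{equation}
We set $\cE\phi=J\phi+e^\eps(\cK\phi)$, so that $e^\eps(u^{\eps,1}+g)=\cE E$ in $\Omega$.

\begin{lemma}\label{lem:K}
For any $\phi\in L^2(\R^n;\Sp)$ and any measurable $\cO\subset\R^n$,
\begin{gather*}
\|\cK\phi\|_X\le C\delta\,\|\phi\|_{L^2},\qquad\|e^\eps(\cK\phi)\|_{L^2(\cO\times I)}\le C\|\phi\|_{L^2(\cO+3\delta Q)},\\
\|A_\delta\,\cE\phi-(S\phi_k)\,(\Sigma_k)_\delta\|_{L^2(\Omega_\infty)}\le C\mu_\delta(\phi).
\end{gather*}
\end{lemma}

\begin{proof}
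The first bound follows from the definition of $\cK$, \eqref{eq:chi} and~\eqref{eq:S1}. By~\eqref{eq:prod},
$$
e^\eps(\cK\phi)=(S\phi_k)\,\big(e^t(\chi_k)\big)_\delta+\delta\,(\partial_\alpha S\phi_k)\,(b^\alpha_k)_\delta+\delta^2\,(\partial_{\alpha\beta}S\phi_k)\,(b_k^{\alpha\beta})_\delta,
$$
where $b_k^\alpha=R^t_\alpha(1,\chi_k)$ and $b_k^{\alpha\beta}=-y_d\m(\chi_{k,d})\,e_\alpha\odot e_\beta$. These fields are bounded in $L^2(\Y)$ by~\eqref{eq:chi} and~\eqref{eq:vd}. We conclude with~\eqref{eq:mu}, \eqref{eq:S1} and~\eqref{eq:S2}.
\end{proof}

\subsection{Two local estimates}

\begin{lemma}\label{lem:Z}
Let $Z$ be a periodic field of symmetric matrices, square integrable on $\Y$, such that
\begin{itemize}
\item[(i)] $\int_\Y Z:e^t(\psi)=0$ for any periodic $\psi\in H^1_{\rm loc}$;
\item[(ii)] $\int_\Y Z:Jp=0$ for any $p\in\Sp$.
\end{itemize}
Then, for any $\phi\in L^2(\R^n)$ and any $v\in H^1(\Omega_\infty)^d$ with bounded support,
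$$
\left|\int_{\Omega_\infty}(S\phi)\,Z_\delta:e^\eps(v)\right|\le C\,\|Z\|_{L^2(\Y)}\,\mu_\delta(\phi)\,\|e^\eps(v)\|_{L^2(\Omega_\infty)}.
$$
\end{lemma}

\begin{proof}
Using the dilation $D_\delta$, we may assume that $\delta=1$ and $\eps=t$. By~\eqref{eq:S1}, the bound holds with $\|\phi\|_{L^2}$ in place of $\mu_1(\phi)$. It remains to prove it with $\|\nabla\phi\|_{L^2}$, for $\phi\in H^1(\R^n)$.

Summing over integer translates, we see from~(i) that
\begin{equation}\label{eq:eq}
\int_{\Omega_\infty}Z:e^t(w)=0\quad\text{for any $w\in H^1(\Omega_\infty)^d$ with bounded support}.
\end{equation}
We choose $w=(S\phi)\diamond v$ and write $\partial_\alpha S\phi=\int\partial_\alpha\phi(z)\,\rho^z\,dz$, where $\rho^z=\rho(\cdot-z)$. By~\eqref{eq:prod},
\begin{equation}\label{eq:Z1}
\int_{\Omega_\infty}(S\phi)\,Z:e^t(v)=-\int_{\R^n}\partial_\alpha\phi(z)\,L^z_\alpha(v)\,dz,\qquad L_\alpha^z(v)=\int_{\Omega_\infty}Z:R^t_\alpha(\rho^z,v).
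\end{equation}
Let $\Y^z=(z+3Q)\times I$. By~\eqref{eq:vd},
\begin{equation}\label{eq:Z2}
|L^z_\alpha(v)|\le C\|Z\|_{L^2(\Y)}\big(\|v\|_{H^1(\Y^z)}+\|e^t(v)\|_{L^2(\Y^z)}\big).
\end{equation}

We claim that $L_\alpha^z(r)=0$ for every rigid displacement $r$. Since $r_d$ does not depend on $y_d$,
$$
R^t_\alpha(\rho^z,r)+e^t(y_d\,\rho^z\,r_d\,e_\alpha)=\rho^z\,e_\alpha\odot\big(r'+t^{-1}r_d\,e_d\big).
$$
We use~\eqref{eq:eq}, and then~\eqref{eq:SF} together with the fact that $r$ is affine. This gives
$$
L_\alpha^z(r)=\int_\Y Z(y):e_\alpha\odot\big(r'(z,y_d)+t^{-1}r_d(z)\,e_d\big)\,dy.
$$
The first term vanishes by~(ii), since $r'(z,\cdot)$ is affine. The second one vanishes by~(i) with $\psi=y_d\,e_\alpha$. The claim is proved.

We may thus replace $v$ by $v-r$ in~\eqref{eq:Z2}. Korn's inequality on $\Y^z$ yields $|L_\alpha^z(v)|\le C\|Z\|_{L^2(\Y)}\|e^t(v)\|_{L^2(\Y^z)}$, and we conclude by applying the Cauchy--Schwarz inequality in~\eqref{eq:Z1}.
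\end{proof}

\begin{remark}
Let $\delta=\eps$, $v\in V$ and $\varphi\in W^{1,\infty}(\omega)$. By~\eqref{eq:eq}, we may subtract a constant from $\varphi$ without changing $\int_\Omega\varphi\,Z_\eps:e^\eps(v)$. We then extend $\varphi$ to a compactly supported Lipschitz function and write $\varphi=S\varphi+(\varphi-S\varphi)$. This bounds the integral by $C\eps\|Z\|_{L^2(\Y)}\|\nabla\varphi\|_{L^\infty(\omega)}\|e^\eps(v)\|_{L^2(\Omega)}$. Hence~\cite[Lemma~3.9]{ELLL} holds in every dimension, with one derivative less on $\varphi$.
\end{remark}

We apply Lemma~\ref{lem:Z} to the following fields. For $p\in\Sp$, write $K^\star p=(N,M)$ and set
$$
\overline\Sigma_p=N-12\,y_d\,M,\qquad Z_p=\Sigma_p-\overline\Sigma_p,\qquad Z_k=Z_{p_k}.
$$
Then $\int_I\overline\Sigma_p:Jq=K^\star p\cdot q$, so $Z_p$ satisfies~(ii). The field $\overline\Sigma_p$ has only in-plane entries and does not depend on $y'$. Together with~\eqref{eq:cell}, this shows that $Z_p$ satisfies~(i).

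\begin{lemma}\label{lem:Pi}
For $v\in V$, let $\Pi v=S_\eps\big(1_{\omega\setminus\Gamma_{2\eps}}\m(v)\big)\in C_c^\infty(\omega)^d$ and $v^\perp=v-\KL\Pi v\in V$. Then
$$
\|\cP\Pi v\|_{L^2(\omega)}+\eps^{-1}\|v^\perp\|_X+\eps^{-2}\big(\|v_d^\perp\|_{L^2(\Omega)}+\|\partial_dv^\perp_d\|_{L^2(\Omega)}\big)\le C\|e^\eps(v)\|_{L^2(\Omega)}.
$$
\end{lemma}

\begin{proof}
Consider a cube $z+\eps Q$ that meets $\omega$, with $z\in\eps\Z^n$. We apply Korn's inequality on $10Q\times I$ and dilate by $D_\eps$. This provides a rigid displacement $r$ such that $w=v-r$ satisfies
\begin{equation}\label{eq:korn}
\eps^{-1}\big(\|w'\|+\|\partial_dw'\|+\|\nabla'w_d\|\big)+\eps^{-2}\big(\|w_d\|+\|\partial_dw_d\|\big)\le C\|e^\eps(v)\|,
\end{equation}
all norms being those of $L^2((z+10\eps Q)\times I)$.

If $z+4\eps Q\subset\omega\setminus\Gamma_{2\eps}$, then $\KL\Pi r=r$ on $(z+\eps Q)\times I$, because $S_\eps$ preserves affine functions. Otherwise, $z+10\eps Q$ contains a ball of radius $c\eps$ outside $\omega$. Since $v$ vanishes above this ball, \eqref{eq:korn} then holds with $r=0$. In both cases, $\cP\Pi v=\cP\Pi w$ and $v^\perp=w-\KL\Pi w$ on $(z+\eps Q)\times I$. Moreover, for $j\le2$,
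$$
\eps^{j-1}\|\nabla^j(\Pi w)'\|_{L^2(z+\eps Q)}+\eps^{j-2}\|\nabla^j(\Pi w)_d\|_{L^2(z+\eps Q)}\le C\big(\eps^{-1}\|w'\|+\eps^{-2}\|w_d\|\big).
$$
We combine this with~\eqref{eq:korn} and sum the squares over $z$.
\end{proof}

\subsection{Regularity of the homogenized solution}

For $K^\star\cP U=(N,M)$, we write $\cL U=(-\dv N,\dv\dv M)$. We also set $\cD U=(\nabla U',\nabla^2U_d)$. When $G\in\cH^2(\omega)$, we extend it boundedly to an element of $\cH^2(\R^n)$ supported in a fixed ball. We then set
$$
\overline E=\cP(U^\star+G)\quad\text{on }\R^n,\qquad\text{so that }E=1_\omega\overline E.
$$

\begin{lemma}\label{lem:reg}
Assume that $\cN\le1$. Then, for $0<s\le10$,
\begin{equation}\label{eq:reg}
\mu_s(E)+\mu_s(\overline E)+\|\overline E\|_{L^2(\Gamma_s)}+\|\cD U^\star\|_{L^2(\Gamma_s)}\le C\sqrt s.
\end{equation}
In addition, $U^\star=U^0+W$ in $\omega$, where $\|U^0\|_{\cH^2(\R^n)}\le C$, $W$ is smooth in $\omega$, $\cL W=0$, and
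\begin{equation}\label{eq:int}
\|W\|_{\cH^1(\omega)}+\|\dist(\cdot,\partial\omega)^j\,\nabla^j\cD W\|_{L^2(\omega)}\le C_j\qquad\text{for all }j\ge0.
\end{equation}
\end{lemma}

\begin{proof}
{\bf Step 1.} Let $a^\star(U,\Psi)=\int_{\R^n}K^\star\cP U\cdot\cP\Psi$. In~\eqref{eq:hom}, we integrate by parts once the term containing $G$, and obtain
\begin{equation}\label{eq:H0}
\forall\Psi\in\cH_0,\qquad|a^\star(U^\star,\Psi)|\le C\|\Psi\|_{\cH^0}.
\end{equation}
In particular $\|U^\star\|_{\cH^1}\le C$. Let $\eta$ belong to a smooth partition of unity subordinate to the Lipschitz charts of $\overline\omega$, and let $U=\eta U^\star$. The commutator $[\cP,\eta]$ maps $\cH^k$ into $H^k$, and
$$
a^\star(U,\Psi)=a^\star(U^\star,\eta\Psi)-\int K^\star\cP U^\star\cdot[\cP,\eta]\Psi+\int K^\star[\cP,\eta]U^\star\cdot\cP\Psi.
$$
Integrating the last term by parts once, we see that $U$ also satisfies~\eqref{eq:H0}.

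For all small $h$ in some open cone, the translate $U^h=U(\cdot-h)$ belongs to $\cH_0$. Since $a^\star(U^h,U^h)=a^\star(U,U)$, Korn's inequality gives
$$
c\,\|\cD(U^h-U)\|_{L^2}^2\le a^\star(U^h-U,U^h-U)=-2\,a^\star(U,U^h-U)\le C\|U^h-U\|_{\cH^0}\le C|h|.
$$
Every small vector is the difference of two vectors of the cone of comparable length. Summing over the partition, we obtain $\|\cD U^\star(\cdot+h)-\cD U^\star\|_{L^2}\le C|h|^{1/2}$ for all $h$. By the first bound in~\eqref{eq:layer}, the same estimate holds for $\cP G$ and $1_\omega\cP G$. Then~\eqref{eq:reg} follows from~\eqref{eq:mu} and~\eqref{eq:layer}.

\medskip\noindent
{\bf Step 2.} By~\eqref{eq:H0}, $\cL U^\star$ is the restriction to $\omega$ of an element of $(L^2)^n\times H^{-1}$ on a large torus, with norm at most $C$. Modifying this element outside $\omega$, we may assume that it has zero mean. The Hermitian symbol of $\cL$ is bounded below by the form $b\mapsto c(|\xi|^2|b'|^2+|\xi|^4|b_d|^2)$. Solving on the torus by Fourier series and cutting off away from $\omega$, we obtain $U^0$.

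The determinant of the symbol of $\cL$ is homogeneous of degree $2n+4$ and does not vanish for $\xi\ne0$. Each component of $W$, and each of its derivatives, thus solves a scalar homogeneous elliptic equation with constant coefficients. Interior estimates on the Whitney cubes of $\omega$ give~\eqref{eq:int}.
\end{proof}

Here and below, constants are uniform in $K^\star$, which ranges over a compact set of positive definite maps.

\section{Strong convergence of the two-scale expansion}\label{sec:energy}

We begin with a consistency estimate.

\begin{lemma}\label{lem:cons}
For any $\phi\in L^2(\R^n;\Sp)$ and any $v\in V$,
$$
\left|\int_\Omega A_\delta\,\cE\phi:e^\eps(v)-\int_\omega K^\star\phi\cdot\cP\Pi v\right|\le C\mu_\delta(\phi)\,\|e^\eps(v)\|_{L^2(\Omega)}.
$$
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:K} and~\ref{lem:Z}, we may replace $A_\delta\cE\phi$ by $\overline\Sigma_{S\phi}$, up to an admissible error. We write $v=\KL\Pi v+v^\perp$ and integrate by parts in the in-plane variables:
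$$
\int_\Omega\overline\Sigma_{S\phi}:e^\eps(v)=\int_\omega K^\star S\phi\cdot\cP\Pi v-\int_\Omega\partial_\beta\big(\overline\Sigma_{S\phi}\big)_{\alpha\beta}\,v^\perp_\alpha.
$$
We conclude using Lemma~\ref{lem:Pi} and the bound $\|\phi-S\phi\|_{L^2}+\eps\|\nabla S\phi\|_{L^2}\le C\mu_\delta(\phi)$.
\end{proof}

\begin{proof}[Proof of~\eqref{eq:main1}]
{\bf Step 1.} We first restore the boundary condition. Let
$$
v^{\eps,1}=u^\star+\cK\big(1_{\omega\setminus\Gamma_{2\delta}}E\big)\in V.
$$
By Lemma~\ref{lem:K} and~\eqref{eq:layer}, we have $\|u^{\eps,1}-v^{\eps,1}\|_{H^1_\eps}\le C\|E\|_{L^2(\Gamma_{2\delta})}\le C\mu_\delta(E)$.

\medskip\noindent
{\bf Step 2.} For $v\in V$, we use~\eqref{eq:pb}, and~\eqref{eq:hom} with $\Psi=\Pi v$. This gives
\begin{equation}\label{eq:res}
a(u^\eps-u^{\eps,1},v)=F(v^\perp)+\int_\omega K^\star E\cdot\cP\Pi v-\int_\Omega A_\delta\,\cE E:e^\eps(v).
\end{equation}
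We take $v=u^\eps-v^{\eps,1}$, and apply Lemma~\ref{lem:cons} and Step~1. For any $G\in\cH^1(\omega)$, we obtain
\begin{equation}\label{eq:gen}
\|u^\eps-v^{\eps,1}\|_{H^1_\eps}+\|u^\eps-u^{\eps,1}\|_{H^1_\eps}\le C\mu_\delta(E)+C\sup_{v\in V\setminus\{0\}}\frac{|F(v^\perp)|}{\|e^\eps(v)\|_{L^2(\Omega)}}.
\end{equation}
The supremum is at most $C\eps\|F\|_*$ by Lemma~\ref{lem:Pi}. If $G\in\cH^2(\omega)$, then $\mu_\delta(E)\le C\sqrt\delta\,\cN$ by Lemma~\ref{lem:reg}. This proves~\eqref{eq:main1}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cl}]
Let $\Lambda=\sqrt\eps\,\|E\|_{L^\infty(\omega)}+\eps\|\nabla E\|_{L^\infty(\omega)}$. By~\eqref{eq:mu}, $\mu_\eps(E)\le C\Lambda$. By Lemma~\ref{lem:Pi} and the trace inequality in the variable $x_d$, the supremum in~\eqref{eq:gen} is bounded by the load terms of the statement. It remains to compare the two expansions.

Their difference is at most $C\eps\|E\|_{L^\infty}$ in $L^2(\Omega)$. We also have
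$$
e^\eps(E_kD_\eps\chi_k)=E_k\,(e(\chi_k))_\eps+\eps\,\nabla'E_k\odot(\chi_k)_\eps.
$$
By the formula in the proof of Lemma~\ref{lem:K}, the difference of the strains is therefore $(E_k-SE_k)(e(\chi_k))_\eps$, up to $C\Lambda$ in $L^2(\Omega)$. Now $|E-SE|\le C\eps\|\nabla E\|_{L^\infty(\omega)}$ in $\omega\setminus\Gamma_{2\eps}$, and $|E-SE|\le2\|E\|_{L^\infty}$ everywhere. Since $\Gamma_{2\eps}$ meets at most $C\eps^{1-n}$ periodic cells, we have $\|(e(\chi_k))_\eps\|_{L^2(\Gamma_{2\eps}\times I)}\le C\sqrt\eps$. The difference of the strains is thus at most $C\Lambda$.
\end{proof}

\section{Estimates of first order}\label{sec:first}

\subsection{Technical results}

We need two more ingredients, which are proved in Appendices~\ref{app:bloch} and~\ref{app:bil}. For $\phi,\psi\in L^2(\R^n;\Sp)$, let
$$
\mathcal T_\delta(\phi,\psi)=\max_{\alpha,k,l}\left|\int_{\R^n}(\partial_\alpha S_\delta\phi_k)\,\psi_l\right|.
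$$

\begin{lemma}\label{lem:bloch}
Let $\fb$ be a bilinear form on $L^2(\R^n;\Sp)$ with norm at most $C$, which is invariant under simultaneous translations by $\delta\Z^n$. Assume that $\fb(\phi,\psi)=0$ when the supports of $\phi$ and $\psi$ are at distance more than $C\delta$, so that $\fb$ is also defined when one argument is compactly supported and the other is in $L^2_{\rm loc}$. Assume finally that $\fb(p,\psi)=\fb(\psi,p)=0$ for any constant $p$ and any compactly supported $\psi$. Then, for compactly supported $\phi$ and $\psi$,
$$
|\fb(\phi,\psi)|\le C\mu_\delta(\phi)\,\mu_\delta(\psi)+C\delta\,\mathcal T_\delta(\phi,\psi).
$$
\end{lemma}

\begin{proposition}\label{prop:bil}
Let $\overline E$ and $\widetilde E$ be the strains on $\R^n$ associated, as in Lemma~\ref{lem:reg}, with two sets of data such that $\cN\le1$. Then $\mathcal T_\delta(\overline E,\widetilde E)\le C$ for all $0<\delta\le1$.
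\end{proposition}

The bound~\eqref{eq:reg} alone would only give $C(1+|\ln\delta|)$, with one bounded contribution for each dyadic scale. Proposition~\ref{prop:bil} uses a cancellation between these contributions.

\begin{lemma}\label{lem:whole}
Let $\phi=\cP U$ and $\psi=\cP\Psi$, where $U,\Psi\in\cH^1(\R^n)$ have compact support. Then
$$
\left|\int_{\Omega_\infty}A_\delta\,\cE\phi:\cE\psi-\int_{\R^n}K^\star\phi\cdot\psi\right|\le C\mu_\delta(\phi)\,\mu_\delta(\psi)+C\delta\,\mathcal T_\delta(\phi,\psi).
$$
\end{lemma}

\begin{proof}
For arbitrary $\phi,\psi\in L^2(\R^n;\Sp)$, define
\begin{align*}
\mathfrak z(\phi,\psi)&=\int_{\Omega_\infty}(S\phi_k)\,(Z_k)_\delta:J(\psi-S\psi),\\
\fb(\phi,\psi)&=\int_{\Omega_\infty}A_\delta\,\cE\phi:\cE\psi-\int_{\R^n}K^\star\phi\cdot\psi-\mathfrak z(\phi,\psi)-\mathfrak z(\psi,\phi).
\end{align*}
The form $\fb$ is symmetric and invariant under $\delta\Z^n$, and its range is at most $C\delta$. It is bounded by Lemma~\ref{lem:K} and~\eqref{eq:S1}.

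Let $p$ be constant and $\psi$ be compactly supported. Then $A_\delta\cE p=(\Sigma_p)_\delta$, and this field is orthogonal to $e^\eps(\cK\psi)$ by~\eqref{eq:cell}, as in~\eqref{eq:eq}. The first two terms of $\fb(p,\psi)$ thus add up to $\int(Z_p)_\delta:J\psi$. The first identity in~\eqref{eq:SF} and property~(ii) of $Z_p$ give $\int(Z_p)_\delta:JS\psi=0$. Hence $\mathfrak z(p,\psi)=\int(Z_p)_\delta:J\psi$. Since $\mathfrak z(\psi,p)=0$, we obtain $\fb(p,\psi)=0$, and Lemma~\ref{lem:bloch} applies.

Finally, if $\psi=\cP\Psi$, then $J(\psi-S\psi)=e^\eps(\KL(\Psi-S\Psi))$. Lemma~\ref{lem:Z} and~\eqref{eq:mu} yield $|\mathfrak z(\phi,\psi)|\le C\mu_\delta(\phi)\mu_\delta(\psi)$. The same holds for $\mathfrak z(\psi,\phi)$ when $\phi=\cP U$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{th:main}}

By linearity, we may assume that $\cN\le1$.

\begin{proof}[Proof of~\eqref{eq:main2}]
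{\bf Step 1: duality.} Let $w=u^\eps-v^{\eps,1}\in V$. By Lemma~\ref{lem:K}, $\|v^{\eps,1}-u^\star\|_X\le C\delta$, so it suffices to bound $\|w\|_X$. Choose $\widetilde F$ such that $\|\widetilde F\|_*=1$ and $\widetilde F(w)=\|w\|_X$. We denote with a tilde the objects associated with the data $(\widetilde F,0)$. Setting $\widetilde w=\widetilde u^\eps-\widetilde v^{\eps,1}$, we have
$$
\|w\|_X=a(w,\widetilde u^\eps)=a(w,\widetilde w)+F(\widetilde v^{\eps,1})-a(v^{\eps,1}+g,\widetilde v^{\eps,1}).
$$
By~\eqref{eq:gen} and Lemma~\ref{lem:reg}, $|a(w,\widetilde w)|\le C\delta$. By Lemma~\ref{lem:K} and~\eqref{eq:hom},
$$
F(\widetilde v^{\eps,1})=F(\widetilde u^\star)+O(\delta)=\int_{\R^n}K^\star\overline E\cdot\widetilde E+O(\delta).
$$

\noindent
{\bf Step 2: passage to the infinite plate.} We claim that
$$
a(v^{\eps,1}+g,\widetilde v^{\eps,1})=\int_{\Omega_\infty}A_\delta\,\cE\overline E:\cE\widetilde E+O(\delta).
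$$
Indeed, the two integrands coincide on $(\omega\setminus\Gamma_{4\delta})\times I$, and $\cE\widetilde E$ vanishes outside $(\omega\cup\Gamma_{4\delta})\times I$. On $\Gamma_{4\delta}\times I$, each of the four strains involved has $L^2$ norm at most
$$
C\|\overline E\|_{L^2(\Gamma_{6\delta})}+C\|\widetilde E\|_{L^2(\Gamma_{6\delta})}\le C\sqrt\delta,
$$
by Lemmas~\ref{lem:K} and~\ref{lem:reg}. This proves the claim.

\medskip\noindent
{\bf Step 3: conclusion.} Steps~1 and~2 and Lemma~\ref{lem:whole} give
$$
\|w\|_X\le C\delta+C\mu_\delta(\overline E)\,\mu_\delta(\widetilde E)+C\delta\,\mathcal T_\delta(\overline E,\widetilde E).
$$
The right-hand side is at most $C\delta$ by Lemma~\ref{lem:reg} and Proposition~\ref{prop:bil}.
\end{proof}

\begin{proof}[Proof of~\eqref{eq:main3}]
Constants may now depend on $\omega_1$. In view of~\eqref{eq:main1}, we may assume that $\delta$ is small. Choose $\theta,\theta_1\in C_c^\infty(\omega)$ with $0\le\theta\le1$, $\theta=1$ on $\omega_1$, and $\theta_1=1$ near the support of $\theta$. Let
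$$
w=u^\eps-u^{\eps,1},\qquad v=\theta^4\diamond w\in V,\qquad\Lambda=\|\theta^2e^\eps(w)\|_{L^2(\Omega)}.
$$
By~\eqref{eq:main1}, \eqref{eq:main2} and Lemma~\ref{lem:K}, we have $\|w\|_X+\eps\|e^\eps(w)\|_{L^2(\Omega)}\le C\delta$. The first two derivatives of $\theta^4$ are bounded by $C\theta^2$. Hence~\eqref{eq:prod} and~\eqref{eq:vd} give
$$
e^\eps(v)=\theta^4e^\eps(w)+\theta^2R,\qquad\|R\|_{L^2(\Omega)}\le C\delta.
$$
For this $v$, we may replace $E$ by $\theta_1E$ in the right-hand side of~\eqref{eq:res}. By Lemma~\ref{lem:reg}, $\|\theta_1E\|_{H^1}\le C$, so that $\mu_\delta(\theta_1E)\le C\delta$. Lemmas~\ref{lem:cons} and~\ref{lem:Pi} then yield $|a(w,v)|\le C\delta(\Lambda+\delta)$. Therefore $c_-\Lambda^2\le C\delta(\Lambda+\delta)$, and $\Lambda\le C\delta$.
\end{proof}

\section{Optimality of the rates}\label{sec:opt}

\begin{proof}[Proof of Proposition~\ref{prop:opt}]
We define $A$ by its inverse:
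$$
A^{-1}\tau=\tau+\tau_{11}P+(P:\tau)\,e_1\otimes e_1,\qquad 8P=\tfrac12\cos(2\pi y_1)\,e_1\otimes e_1+e_1\odot e_d+e_d\otimes e_d.
$$
Since $|P|\le1/4$, this is an admissible tensor. Take $G=(x_1e_1,0)$ and $p=(e_1\otimes e_1,0)$. Then $U^\star=0$ and $E=1_\omega\,p$. The field
$$
b=\frac18\left(\frac\delta{2\pi}\sin\frac{2\pi x_1}\delta+\eps x_d\right)e_1+\frac{\eps^2}8\,x_d\,e_d
$$
satisfies $A_\delta(Jp+e^\eps(b))=e_1\otimes e_1$. Hence $b=D_\delta\chi_p$. Since $\m(b_d)=0$, we have $u^{\eps,1}=(S_\ell1_\omega)\,b$.

\medskip\noindent
{\bf Step 1.} Let $\omega_1=(1/4,3/4)^n$. By~\eqref{eq:main1}, $e^\eps(u^\eps-b)$ tends to zero in $L^2(\omega_1\times I)$ as $\ell\to0$. Since $e^\eps_{1d}(b)=1/16$, we get $\|u^\eps\|_X\ge\|e_{1d}(u^\eps)\|_{L^2}\ge c\,\eps$. Next, for $\varphi\in C_c^\infty(\omega_1)$ with integral one,
$$
\int_\Omega\partial_1u_1^\eps\ \varphi\,\cos\frac{2\pi x_1}\delta\longrightarrow\frac1{16}.
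$$
An integration by parts bounds this integral by $C\delta^{-1}\|u_1^\eps\|_{L^2}$. Hence $\|u^\eps\|_X\ge c\,\delta$.

\medskip\noindent
{\bf Step 2.} Consider the cubes $\ell(j+(0,1)^n)\subset\omega$, with $j\in\Z^n$, that touch the face $\{x_n=0\}$ and lie at distance at least $2\ell$ from the other faces. There are at least $c\,\ell^{1-n}$ of them. Where such a cube meets that face, $S_\ell1_\omega=1/2$, and thus $u^\eps-u^{\eps,1}=-b/2$. Let $w=D_\ell^{-1}(u^\eps-u^{\eps,1})$. By Korn's inequality and the trace inequality, the contribution of the cube to $\|e^\eps(u^\eps-u^{\eps,1})\|^2_{L^2}$ is at least
$$
c\,\ell^n\inf_{r\text{ rigid}}\|w-r\|^2_{L^2(\{y_n=0\})},
$$
where the norm is taken on the corresponding face of the unit cube $(j+(0,1)^n)\times I$.

If $\delta\le\eps$, then $\eps/\ell\ge1/2$ and $w_d=-(\eps/\ell)^2y_d/16$ on this face, whereas $r_d$ does not depend on $y_d$. If $\eps<\delta$ and $d\ge3$, then $y_1$ varies along the face and $w_1=-\sin(2\pi y_1)/(32\pi)-t\,y_d/16$, whereas $r_1$ does not depend on $y_1$. In both cases the infimum is at least $c$. Summing over the cubes gives $\|e^\eps(u^\eps-u^{\eps,1})\|_{L^2}^2\ge c\,\ell$.
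\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:bloch}}\label{app:bloch}

By scaling, we may assume that $\delta=1$. We extend $\fb$ to a sesquilinear form. For $\theta\in Q^*=[-\pi,\pi]^n$ and periodic $b,b'\in L^2_{\rm loc}$, let
$$
\fb_\theta(b,b')=\fb\big(e^{i\theta\cdot x}b,\ 1_Q\,e^{i\theta\cdot x}b'\big).
$$
Since $\fb$ has finite range, $\fb_\theta$ and its first two derivatives in $\theta$ are uniformly bounded forms on $L^2(Q)$. By invariance, $\fb_0(b,b')=\fb(1_Qb,b')$. Hence $\fb_0$ vanishes whenever one of its arguments is constant.

Let $\widehat\phi(\xi)=\int e^{-i\xi\cdot x}\phi$, and introduce the Bloch transform
$$
\phi_\theta(x)=\sum_{j\in\Z^n}\phi(x+j)\,e^{-i\theta\cdot(x+j)}=\widehat\phi(\theta)+\phi_\theta^\perp(x),\qquad\phi^\perp_\theta(x)=\sum_{j\ne0}\widehat\phi(\theta+2\pi j)\,e^{2\pi ij\cdot x}.
$$
By invariance and the orthogonality of the functions $\theta\mapsto e^{i\theta\cdot j}$,
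$$
\fb(\phi,\psi)=\sum_j\fb\big(\phi(\cdot+j),1_Q\psi(\cdot+j)\big)=(2\pi)^{-n}\int_{Q^*}\fb_\theta(\phi_\theta,\psi_\theta)\,d\theta.
$$
Taylor's formula at $\theta=0$ provides constants $\beta^\alpha_{kl}$, bounded by $C$, such that
$$
\Big|\fb_\theta(\phi_\theta,\psi_\theta)-\theta_\alpha\,\beta^\alpha_{kl}\,\widehat\phi_k(\theta)\,\overline{\widehat\psi_l(\theta)}\Big|\le C\big(|\theta||\widehat\phi(\theta)|+\|\phi_\theta^\perp\|_{L^2(Q)}\big)\big(|\theta||\widehat\psi(\theta)|+\|\psi_\theta^\perp\|_{L^2(Q)}\big).
$$
Since $\int\min(1,|\xi|^2)|\widehat\phi|^2\le C\mu_1(\phi)^2$, the integral of the right-hand side over $Q^*$ is at most $C\mu_1(\phi)\mu_1(\psi)$. We also have $|\xi|\,|1_{Q^*}(\xi)-\widehat\rho(\xi)|\le C\min(1,|\xi|^2)$. Up to an error of the same size, the main term is therefore
$$
(2\pi)^{-n}\int_{\R^n}\xi_\alpha\,\beta^\alpha_{kl}\,\widehat\rho\ \widehat\phi_k\,\overline{\widehat\psi_l}\,d\xi,
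$$
which is bounded by $C\,\mathcal T_1(\phi,\psi)$. \qed

\section{Proof of Proposition~\ref{prop:bil}}\label{app:bil}

If $n=1$, the equation $\cL W=0$ implies that $\cP W$ is affine. By Lemma~\ref{lem:reg}, $\overline E$ and $\widetilde E$ are then bounded in $BV(\R)\cap L^\infty(\R)$, and the result follows. We now assume that $n\ge2$. In this appendix, $x=(\bar x,x_n)$ is a point of $\R^n$ and $\sigma$ is the surface measure on $\partial\omega$.

We say that a function $b$ is \emph{admissible} if $\|b\|_{L^2(\R^n)}\le C$ and
\begin{equation}\label{eq:adm}
\widehat b=\kappa\cdot\big(\widehat{\lambda\sigma}+\widehat\gamma\big),\qquad\|\lambda\|_{L^2(\partial\omega)}+\|\gamma\|_{L^2(\R^n)}\le C.
\end{equation}
Here $\kappa$, $\lambda$ and $\gamma$ are vector-valued, and $\gamma$ is supported in a fixed ball. The symbol $\kappa$ is smooth away from the origin, \emph{odd}, and homogeneous of degree $-1$, and its derivatives on the unit sphere are bounded in terms of $d$, $c_\pm$, $\omega$ and their order. Finite sums of admissible functions are admissible.

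\subsection{The homogenized strain is admissible}

\begin{lemma}\label{lem:adm}
If $\cN\le1$, every component of $\overline E$ is admissible.
\end{lemma}

\begin{proof}
If $b\in H^1(\R^n)$ is supported in a fixed ball and has norm at most $C$, then $b$ and $1_\omega b$ are admissible, with $\kappa=-i\xi/|\xi|^2$. Indeed, $\nabla(1_\omega b)=1_\omega\nabla b-b\,\nu\sigma$, where $\nu$ is the outer normal. This takes care of $\cP G$, of $1_\omega\cP U^0$, and of the part of $\cP W$ away from $\partial\omega$. By a partition of unity, it remains to consider $\theta\,1_\omega\cD W$, where $\theta$ is smooth and supported near a point of $\partial\omega$.

Rotating the variables and the in-plane components, which preserves the bounds on $K^\star$, we work in a chart $\cO=B\times(-4\tau,4\tau)$, where $B$ is a ball of $\R^{n-1}$. In this chart,
$$
\cO^+=\cO\cap\omega=\{x\in\cO:\ x_n>\psi(\bar x)\},\qquad\dist(x,\partial\omega)\ge c\,(x_n-\psi(\bar x))\ \text{ in }\cO^+,
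$$
with $\psi$ Lipschitz and $|\psi|<\tau$. Let $\eta\in C_c^\infty(B)$, and let $\zeta(x_n)$ be smooth, equal to $1$ for $x_n\le2\tau$ and to $0$ for $x_n\ge3\tau$. We may assume that $\eta=\zeta=1$ near the support of $\theta$. For $0<s<\tau$, we set
$$
\cO_s^+=\{x\in\cO:\ x_n>\psi(\bar x)+s\},\qquad\|b\|_s^2=\int_B\eta(\bar x)^2\,|b(\bar x,\psi(\bar x)+s)|^2\,d\bar x.
$$
The proof is in five steps.

\medskip\noindent
{\bf Step 1: vertical primitives.} Let $\mathcal Ib(x)=-\int_{x_n}^{4\tau}b(\bar x,y)\,dy$. This operator commutes with derivatives on smooth functions that vanish for $x_n\ge3\tau$. In $\cO^+$, define
$$
\Phi=\mathcal I^2(\zeta W),\qquad\Xi=\nabla\cD\Phi=(\nabla^2\Phi',\nabla^3\Phi_d).
$$
Hardy's inequality gives $\|\mathcal I^2b\|_{L^2(\cO^+)}\le C\|(x_n-\psi)^2b\|_{L^2(\cO^+)}$. With~\eqref{eq:int}, we deduce that
\begin{equation}\label{eq:Xi}
\|\Xi\|_{H^1(\cO^+)}\le C.
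\end{equation}
In particular, the traces of $\Xi$ on the graphs $\{x_n=\psi+s\}$ are uniformly bounded in $L^2$. Moreover, $\cL\Phi=\mathcal I^2([\cL,\zeta]W)$, and $[\cL,\zeta]W$ is supported away from $\partial\omega$. Each derivative of $\cL\Phi$ is therefore bounded in $L^\infty(\cO^+)$. We introduce
$$
a_1=\|\partial_n^2\cD\Phi\|_s=\|\cD W\|_s,\qquad a_2=\|\partial_n\Xi\|_s,\qquad a_3=\|\nabla\Xi\|_s.
$$
These quantities are finite, and $a_1\le a_2\le a_3$. Steps~2 to~4 show that $a_2\le C(a_1+1)$.

\medskip\noindent
{\bf Step 2: a first-order elliptic system.} The field $\Xi$ takes its values in the space of tensors that are symmetric in their differentiation indices. It satisfies the relations $\partial_i\Xi_{j\cdots}=\partial_j\Xi_{i\cdots}$. In addition, $\nabla(\cL\Phi)'$ and $(\cL\Phi)_d$ are linear combinations of the entries of $\nabla\Xi$. Collecting these expressions, we obtain a real homogeneous first-order operator $\cB(\nabla)$ with constant coefficients such that
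\begin{equation}\label{eq:B}
|\cB(\nabla)\Xi|+|\cB(\nabla)\partial_n\Xi|\le C\quad\text{in }\cO^+.
\end{equation}

We claim that $\cB(\xi)$ is injective for every $\xi\in\R^n\setminus\{0\}$. By the first set of relations, an element of its kernel has the form $(\xi^{\otimes2}\otimes b',\xi^{\otimes3}b_d)$ with $b\in\R^d$. The other relations then say that $\cL(e^{\xi\cdot x}b)=0$. Let $p=(\xi\odot b',b_d\,\xi\otimes\xi)$ and $(N,M)=K^\star p$. We obtain $N\xi=0$ and $M\xi\cdot\xi=0$. Hence $K^\star p\cdot p=0$, so that $p=0$ and $b=0$.

\medskip\noindent
{\bf Step 3: a G\aa rding inequality on the graphs.} Let $\Xi^s(\bar x)=\Xi(\bar x,\psi(\bar x)+s)$. For $j<n$, we have $\partial_j\Xi^s=\partial_j\Xi+\partial_j\psi\,\partial_n\Xi$. By~\eqref{eq:Xi} and~\eqref{eq:B},
$$
\|\cB(\nabla_{\bar x},0)(\eta\,\Xi^s)\|_{L^2(\R^{n-1})}\le C(a_2+1).
$$
Since the symbol is injective, Plancherel's theorem gives the same bound for $\nabla_{\bar x}(\eta\,\Xi^s)$. Therefore
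\begin{equation}\label{eq:gar}
a_3\le C(a_2+1).
\end{equation}

\noindent
{\bf Step 4: a Rellich identity.} Fix $1\le j\le n$, and set
$$
T=\partial_j\partial_n\Phi,\qquad\dot T=\partial_nT,\qquad(N,M)=K^\star\cP T,\qquad(N^0,M^0)=K^\star\cP\partial_j\Phi,\qquad q=\dv M^0.
$$
Then $\dv M=\partial_nq$, and $|\dv N|+|\dv q|\le C$ by Step~1. We also have
\begin{equation}\label{eq:ptw}
|N|+|M|+|q|\le C|\nabla\Xi|,\qquad|\dot T'|+|\nabla\dot T_d|\le C|\partial_n^2\cD\Phi|.
\end{equation}
We use the two identities
\begin{align*}
\tfrac12\,\partial_n(K^\star\cP T\cdot\cP T)&=\dv\big(N\dot T'+M\nabla\dot T_d\big)-\dv N\cdot\dot T'-\partial_nq\cdot\nabla\dot T_d,\\
\partial_nq\cdot\nabla\dot T_d&=\partial_n\big(q\cdot\nabla\dot T_d\big)-\dv\big(q\,\partial_n\dot T_d\big)+(\dv q)\,\partial_n\dot T_d.
\end{align*}
With $\mathcal J=N\dot T'+M\nabla\dot T_d+q\,\partial_n\dot T_d-(q\cdot\nabla\dot T_d)\,e_n$, they give
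$$
\tfrac12\,\partial_n(K^\star\cP T\cdot\cP T)=\dv\mathcal J-\dv N\cdot\dot T'-(\dv q)\,\partial_n\dot T_d.
$$
We multiply by $\eta^2$ and integrate over $\cO_s^+$. By~\eqref{eq:ptw} and~\eqref{eq:Xi}, the volume terms are bounded by $C$, and the flux of $\eta^2\mathcal J$ through the graph is bounded by $Ca_1a_3$. Hence
$$
\|\cP T\|_s^2\le C(a_1a_3+1).
$$

We now recover the full gradient of $T'$. We apply Korn's inequality in $H^1_0(B)$ to the field $\bar x\mapsto\eta\,(T_1,\dots,T_{n-1})(\bar x,\psi(\bar x)+s)$. We also write $\partial_iT_n=2e_{in}(T')-\partial_nT_i$. Since $|T'|\le|\Xi|$, this gives
$$
\|\nabla T'\|_s\le C\big(\|e(T')\|_s+\|\dot T'\|_s+1\big).
$$
The sum over $j$ of $\|\cD T\|_s^2$ is $a_2^2$. We thus obtain $a_2^2\le C(a_1a_3+a_1^2+1)$. Combining this with~\eqref{eq:gar} and Young's inequality, we conclude that $a_2\le C(a_1+1)$.

\medskip\noindent
{\bf Step 5: conclusion.} By~\eqref{eq:reg}, and~\eqref{eq:layer} applied to $\cD U^0$, we have $\int_0^{s_0}a_1^2\,ds\le Cs_0$ for all small $s_0$. Hence $a_1$, and thus $a_2$, is bounded by $C$ along some sequence $s\to0$. Let $\Upsilon=\partial_n\Xi$. In $\mathcal D'(\R^n)$, the field $\cB(\nabla)(\theta\,1_{\cO_s^+}\Upsilon)$ is the sum of two terms. The first one is the function
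$$
1_{\cO_s^+}\big(\theta\,\cB(\nabla)\Upsilon+\cB(\nabla\theta)\Upsilon\big),
$$
which is bounded in $L^2$ by~\eqref{eq:Xi} and~\eqref{eq:B}. The second one is the measure carried by $\{x_n=\psi+s\}$ with density $\theta\,\cB(-\nabla\psi,1)\Upsilon$ with respect to $d\bar x$. This density is bounded in $L^2(B)$ by $Ca_2$. Passing to a weak limit along the sequence, we find
$$
\cB(\nabla)(\theta\,1_\omega\Upsilon)=\lambda\sigma+\gamma,\qquad\|\lambda\|_{L^2(\partial\omega)}+\|\gamma\|_{L^2}\le C,
$$
with $\gamma$ supported in $\overline{\cO}$. We take Fourier transforms and multiply by $-i\,(\cB(\xi)^T\cB(\xi))^{-1}\cB(\xi)^T$, which is odd and homogeneous of degree $-1$. This shows that the components of $\theta\,1_\omega\Upsilon$ are admissible. They include those of $\theta\,1_\omega\partial_n^2\cD\Phi=\theta\,1_\omega\cD W$.
\end{proof}

\subsection{Reduction to a singular integral}

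We use the following theorem of Coifman, McIntosh and Meyer~\cite{CMM}; see also~\cite{HMT} for this formulation. Let $k\in C^\infty(\R^n\setminus\{0\})$ be odd and homogeneous of degree $1-n$. Then the operators
$$
\lambda\mapsto\int_{\partial\omega\cap\{|\cdot-y|>s\}}k(\cdot-y)\,\lambda(y)\,d\sigma(y)
$$
are bounded on $L^2(\partial\omega)$ uniformly in $s>0$. The bound depends only on the Lipschitz domain $\omega$ and on finitely many derivatives of $k$ on the unit sphere.

By Lemma~\ref{lem:adm}, it suffices to consider two admissible functions $b$ and $\widetilde b$, and to bound
$$
\int_{\R^n}\xi_\alpha\,\widehat\rho(\delta\xi)\ \widehat b(\xi)\,\overline{\widehat{\widetilde b}(\xi)}\,d\xi.
$$
We insert~\eqref{eq:adm} for $b$. Since $\xi_\alpha\kappa$ is bounded, the term containing $\gamma$ is at most $C\|\gamma\|_{L^2}\|\widetilde b\|_{L^2}$. In the remaining term, we insert~\eqref{eq:adm} for $\widetilde b$. The contribution of $\widetilde\gamma$ is at most
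$$
C\int_{\R^n}|\xi|^{-1}\,|\widehat{\lambda\sigma}|\,|\widehat{\widetilde\gamma}|\,d\xi\le C.
$$
Indeed, for $|\xi|\le1$ both Fourier transforms are bounded and $|\xi|^{-1}$ is integrable. For $|\xi|\ge1$, we use that $\lambda\sigma$ is bounded in $H^{-1}(\R^n)$ by the trace theorem.

The last term involves the symbol $\xi_\alpha\,\kappa\otimes\overline{\widetilde\kappa}$, which is odd and homogeneous of degree $-1$. Its inverse Fourier transform $k$ is locally integrable, smooth away from the origin, odd, and homogeneous of degree $1-n$. Up to a constant factor, this term is a finite sum of integrals
$$
\int_{\partial\omega}\int_{\partial\omega}(S_\delta k)(x-y)\,\lambda(y)\,\overline{\widetilde\lambda(x)}\,d\sigma(y)\,d\sigma(x).
$$
By homogeneity,
$$
\big|S_\delta k(x)-1_{|x|>\delta}\,k(x)\big|\le\frac{C\delta}{(\delta+|x|)^n}.
$$
Moreover, $\int_{\partial\omega}\delta\,(\delta+|x-y|)^{-n}\,d\sigma(y)\le C$ uniformly in $x$ and $\delta$. By Schur's test, the difference of the two kernels defines a uniformly bounded operator on $L^2(\partial\omega)$. The truncated kernel does so as well, by the theorem recalled above. The integrals are thus bounded by $C\|\lambda\|_{L^2(\partial\omega)}\|\widetilde\lambda\|_{L^2(\partial\omega)}$, and Proposition~\ref{prop:bil} is proved. \qed

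\begin{thebibliography}{99}

\bibitem{ANC} E.A. Akimova, S.A. Nazarov and G.A. Chechkin. Asymptotics of the solution of the problem of deformation of an arbitrary locally periodic thin plate. {\em Trans. Moscow Math. Soc.}, 2004.

\bibitem{BS} M.Sh. Birman and T.A. Suslina. Second order periodic differential operators. Threshold properties and homogenization. {\em St. Petersburg Math. J.}, 15, 2004.

\bibitem{Cai} D. Caillerie. Thin elastic and periodic plates. {\em Math. Methods Appl. Sci.}, 6:159--191, 1984.

\bibitem{CV} K. Cherednichenko and I. Vel\v{c}i\'c. Sharp operator-norm asymptotics for thin elastic plates with rapidly oscillating periodic properties. {\em J. London Math. Soc.}, 105, 2022. arXiv:1802.02639.

\bibitem{CMM} R.R. Coifman, A. McIntosh and Y. Meyer. L'int\'egrale de Cauchy d\'efinit un op\'erateur born\'e sur $L^2$ pour les courbes lipschitziennes. {\em Ann. of Math.}, 116:361--387, 1982.

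\bibitem{DG} M. Dauge and I. Gruais. Asymptotics of arbitrary order for a thin elastic clamped plate, I. Optimal error estimates. {\em Asymptot. Anal.}, 13:167--197, 1996.

\bibitem{Des} P. Destuynder. Comparaison entre les mod\`eles tridimensionnels et bidimensionnels de plaques en \'elasticit\'e. {\em RAIRO Anal. Num\'er.}, 15:331--369, 1981.

\bibitem{ELLL} V. Ehrlacher, A. Leb\'ee, F. Legoll and A. Lesage. Convergence of two-scale expansions for elastic heterogeneous plates. arXiv:2507.20874, 2025.

\bibitem{Gri} G. Griso. Interior error estimate for periodic homogenization. {\em Anal. Appl.}, 4:61--79, 2006.

\bibitem{HMT} S. Hofmann, M. Mitrea and M. Taylor. Singular integrals and elliptic boundary problems on regular Semmes--Kenig--Toro domains. {\em Int. Math. Res. Not.}, 2010.

\bibitem{KLS} C.E. Kenig, F. Lin and Z. Shen. Convergence rates in $L^2$ for elliptic homogenization problems. {\em Arch. Ration. Mech. Anal.}, 203:1009--1036, 2012. arXiv:1103.0023.

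\bibitem{MN} O.V. Motygin and S.A. Nazarov. Justification of the Kirchhoff hypotheses and error estimation for two-dimensional models of anisotropic and inhomogeneous plates, including laminated plates. {\em IMA J. Appl. Math.}, 2000.

\bibitem{Pan} G. Panasenko. {\em Multi-scale modelling for structures and composites}. Springer, 2005.

\bibitem{PV} J. Pipher and G.C. Verchota. Dilation invariant estimates and the boundary G\aa rding inequality for higher order elliptic operators. {\em Ann. of Math.}, 142:1--38, 1995.

\bibitem{Sav} G. Savar\'e. Regularity results for elliptic equations in Lipschitz domains. {\em J. Funct. Anal.}, 152:176--201, 1998.

\bibitem{Shen} Z. Shen. Boundary estimates in elliptic homogenization. {\em Anal. PDE}, 10, 2017. arXiv:1505.00694.

\bibitem{SZ} Z. Shen and J. Zhuge. Convergence rates in periodic homogenization of systems of elasticity. {\em Proc. Amer. Math. Soc.}, 145, 2017. arXiv:1512.00823.

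\bibitem{SF} G. Strang and G. Fix. A Fourier analysis of the finite element variational method. In {\em Constructive aspects of functional analysis}, Edizioni Cremonese, Rome, 1973.

\bibitem{Sus} T.A. Suslina. Homogenization of the Dirichlet problem for elliptic systems: $L_2$-operator error estimates. {\em Mathematika}, 59:463--476, 2013.

\bibitem{ZP} V.V. Zhikov and S.E. Pastukhova. On operator estimates for some problems in homogenization theory. {\em Russ. J. Math. Phys.}, 12:515--524, 2005.

\bibitem{Zhu} J. Zhuge. Uniform boundary regularity in almost-periodic homogenization. {\em J. Differential Equations}, 262, 2017. arXiv:1606.04629.

\end{thebibliography}

\end{document}
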